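\documentclass[11pt,a4paper]{article}

\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\BB}{\mathbb B}
\newcommand{\cE}{\mathcal E}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\sd}{\mathsf d}
\newcommand{\se}{\mathsf e}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\st}{\operatorname{st}}

\title{Isometric Embeddability into the Gromov--Hausdorff Space Is Not a Borel Property}
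\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fukano asked for a characterization of the metric spaces that embed isometrically into the Gromov--Hausdorff space $(\M,\dGH)$, and found an intrinsic one for bounded spaces. We prove that the general problem has no solution of this kind: the class of embeddable spaces is complete analytic. Hence it is described by no Borel condition on the distances and by no analytic family of forbidden subspaces. This holds already for integer-valued metrics with finite balls. More precisely, we assign such a space to every tree on $\N$. It embeds isometrically if the tree has an infinite branch, and otherwise it does not embed even with bounded additive error. The proof uses a new obstruction at infinity, which also shows that the positive orthant of $\ell^\infty_n$ embeds into $\M$ exactly when $n\le2$. In particular, the $\ell^\infty$-product $\M\times\M$ does not embed isometrically into $\M$.
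\end{abstract}

\section{Introduction}

The isometry classes of nonempty compact metric spaces form a complete separable metric space $\M$ under the Gromov--Hausdorff distance. Iliadis--Ivanov--Tuzhilin \cite{IIT} showed that $\M$ contains an isometric copy of every finite metric space. Fukano \cite{F1} extended this to all compact metric spaces and asked for a characterization of the metric spaces that embed isometrically into $\M$ \cite[Problem~1.3]{F1}.

Very recently, Fukano answered the question for bounded spaces \cite[Theorem~1.1]{F2}. A bounded separable space $Z$ embeds if and only if, for every $o\in Z$ and $\eta>0$, there is a finite partition of $Z$ such that
\begin{equation}\label{eq:F}
 d(x,y)\le\max\{d(o,x),d(o,y)\}+\eta
 \qquad\text{whenever $x,y$ lie in the same part.}
\end{equation}
That paper closes by posing the problem for unbounded spaces, about which much less is known. The real line does not embed, by a result of Borzov--Ivanov--Tuzhilin \cite[Corollary~9]{BIT}, whereas the cone of nonincreasing nonnegative vectors in $\ell^\infty_n$ does, by a result of Byakuno \cite[\S3]{B2}.

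We show that the bounded characterization has no counterpart for unbounded spaces. Since $\M$ is complete and separable, a metric space embeds into $\M$ exactly when it has a countable dense subset that embeds. Let $\DD\subseteq\mathbb R^{\N\times\N}$ be the Polish space of all metrics on $\N=\{0,1,\dots\}$, and put
\[
 \cE:=\{d\in\DD\mid(\N,d)\text{ embeds isometrically into }(\M,\dGH)\}.
\]
Any condition built from inequalities between distances by countable conjunctions and disjunctions, negations, and quantifiers over points defines a Borel subset of $\DD$. Fukano's criterion is of this form: it suffices to consider rational $\eta$, and by compactness a partition into at most $N$ parts as in \eqref{eq:F} exists once it exists on every finite subset. Thus the bounded members of $\cE$ form a Borel set.

\begin{theorem}[Main theorem]\label{thm:main}
The set $\cE$ is complete analytic. In particular, it is neither Borel nor coanalytic. The same is true of the set of those $d\in\cE$ that are integer-valued and have finite balls.
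\end{theorem}

The definition of embeddability asks for the existence of an infinite object. By Theorem~\ref{thm:main}, every equivalent condition is at least as complex as this. Even forbidding a countable, or analytic, family of infinite configurations cannot give a characterization; see Corollary~\ref{cor:forbidden}.

Call a map $\Phi:Z\to\M$ a \emph{rough embedding} if $|\dGH(\Phi(x),\Phi(y))-d(x,y)|$ is bounded on $Z\times Z$. We deduce the main theorem from the following realization theorem for trees.

\begin{theorem}\label{thm:tree}
There are a countably infinite set $Z$ and, for each tree $T$ on $\N$, an integer-valued metric $d_T$ on $Z$ with finite balls, depending continuously on $T$, such that the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $T$ has an infinite branch.
\item[\textup{(ii)}] $(Z,d_T)$ has an isometric embedding into $\M$ whose values are finite metric spaces.
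\item[\textup{(iii)}] $(Z,d_T)$ has a rough embedding into $\M$.
\end{enumerate}
\end{theorem}

The reason is that $\M$ is, in a certain sense, two-dimensional at infinity. To a sequence of compact spaces we attach the number $k$ of pieces that drift apart and the number $j$ of those pieces whose diameters are unbounded. An embedding of $Z$ therefore places the sequences of points of $Z$ in the $(j,k)$-plane, and the metric of $Z$ can force two sequences to have incomparable positions. Moreover, a family of sequences cannot move from one side of another sequence to the other while remaining incomparable with it. This obstruction appears already in a very simple space.

\begin{theorem}\label{thm:orthant}
The orthant $[0,\infty)^n$ with the maximum metric embeds isometrically into $\M$ if $n\le2$. If $n\ge3$, it has no rough embedding into $\M$.
\end{theorem}

Byakuno \cite{B1} proved that the $\ell^\infty$-product of two bounded subspaces of $\M$ embeds into $\M$. Theorem~\ref{thm:orthant} shows that boundedness cannot be dropped.

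Two results from other areas are related to ours. Kurka \cite{Kurka} proved that the Banach spaces isomorphic to a subspace of $c_0$ form a complete analytic class; the methods are different. The combinatorial problem to which our obstruction leads is an infinite version of the sandwich problem for two-dimensional orders. Its finite version is NP-complete by Habib--Kelly--Lebhar--Paul \cite{HKLP}, and the use of betweenness constraints to encode disjunctions goes back to Opatrny \cite{Opatrny}. We do not use these results in the proofs.

Our examples are discrete, which leaves the following question.

\begin{problem}
Is isometric embeddability into $\M$ a Borel property of proper geodesic spaces?
\end{problem}

Section 2 fixes the notation and introduces three covering invariants. Section 3 develops the obstruction and proves Theorem~\ref{thm:orthant}. In Section 4 we attach a metric space to an ordered graph and realize it isometrically in $\M$ whenever the graph has a suitable layout in the plane. Section 5 encodes trees by such graphs and proves Theorems~\ref{thm:tree} and~\ref{thm:main}.

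\section{Preliminaries}

Metric spaces are nonempty, and $\#A$ is the cardinality of $A$. Pairs of numbers are ordered coordinatewise. Subsets of $\mathbb R^I$, for a finite set $I$, carry the maximum metric.

\begin{definition}
Let $X,Y$ be compact metric spaces. A \emph{correspondence} is a set $R\subseteq X\times Y$ that projects onto both factors. Its \emph{distortion} and \emph{excess} are
\[
 \dis R:=\sup|d(y,y')-d(x,x')|,\qquad
 \exc R:=\sup\bigl(d(y,y')-d(x,x')\bigr),
\]
where $(x,y),(x',y')$ range over $R$. Put $\sd(X,Y):=\inf_R\dis R$ and $\se(X,Y):=\inf_R\exc R$.
\end{definition}

\begin{proposition}[{\cite[Theorem~7.3.25]{BBI}}]
For compact metric spaces $X,Y$, one has $\sd(X,Y)=2\dGH(X,Y)$.
\end{proposition}

Doubling the metric of every space defines an isometry from $(\M,\sd)$ onto $(\M,\dGH)$. From now on, isometric and rough embeddings into $\M$ therefore refer to $\sd$.

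\begin{lemma}\label{lem:excess}
For compact metric spaces $W,X,Y$,
\begin{gather*}
 \se(W,Y)\le\se(W,X)+\se(X,Y),\qquad \se(X,Y)\le\diam Y,\\
 \se(X,Y)\le\sd(X,Y)\le\max\{\se(X,Y),\diam X\}.
\end{gather*}
\end{lemma}

\begin{proof}
Excess is subadditive under composition of correspondences. Every correspondence $R$ between $X$ and $Y$ satisfies $\exc R\le\diam Y$ and $\exc R\le\dis R\le\max\{\exc R,\diam X\}$.
\end{proof}

\begin{definition}
Let $t>0$. A subset of a metric space is \emph{$t$-connected} if any two of its points are joined by a finite sequence in the subset with steps of length at most $t$. The maximal $t$-connected subsets are the \emph{$t$-components}. For a compact space $X$ and integers $q,k\ge1$, $j\ge0$, let $\mu_q(X)$, $\kappa_k(X)$ and $\lambda_j(X)$ be the infima of the numbers $t>0$ such that $X$ is, respectively,
\begin{itemize}
\item a union of at most $q$ sets of diameter at most $t$;
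\item a union of at most $k$ sets that are $t$-connected;
\item a union of at most $j$ sets that are $t$-connected and at most $t$ sets of diameter at most $t$.
\end{itemize}
\end{definition}

Each of these three properties persists when $t$ increases. The first two invariants are familiar from computations of Gromov--Hausdorff distances to simplices \cite{ITBorsuk,TuzhilinMST}.

\begin{lemma}\label{lem:lip}
The functions $\mu_q$, $\kappa_k$ and $\lambda_j$ are $1$-Lipschitz on $(\M,\sd)$.
\end{lemma}

\begin{proof}
A correspondence of distortion at most $\varepsilon$ carries a covering to a covering, carries $t$-connected sets to $(t+\varepsilon)$-connected sets, and increases diameters by at most $\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $I$ be finite and let $\Omega\subseteq[0,\infty)^I$ be compact. For $\mathbf t\in[0,\infty)^I$, put $\Omega\wedge\mathbf t:=\{(\min\{x_i,t_i\})_{i\in I}\mid x\in\Omega\}$. Then
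$\sd(\Omega\wedge\mathbf t,\Omega\wedge\mathbf t')\le\lVert\mathbf t-\mathbf t'\rVert_\infty$.
\end{lemma}

\begin{proof}
Relate the two truncations of each $x\in\Omega$. For fixed $a,b$, the function $t\mapsto|\min\{a,t\}-\min\{b,t\}|$ is $1$-Lipschitz, which bounds the distortion.
\end{proof}

A \emph{tree on $\N$} is a nonempty set of finite sequences in $\N$ that is closed under taking initial segments. The trees form a compact metrizable space under pointwise convergence of characteristic functions. An analytic set is \emph{complete analytic} if every analytic subset of $\N^\N$ is a continuous preimage of it. Such a set is not coanalytic, and hence not Borel.

\begin{proposition}[{\cite[Theorem~27.1]{Kechris}}]\label{prop:IF}
The set of trees on $\N$ that have an infinite branch is complete analytic.
\end{proposition}

\section{The obstruction at infinity}

Fix a free ultrafilter $\omega$ on $\N$. Limits of sequences in this section are taken along $\omega$, and ``almost all'' refers to $\omega$. A sequence need only be defined for almost all indices.

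\begin{definition}
For a sequence $\mathbf X=(X_n)$ in $\M$, put
\[
 j(\mathbf X):=\min\{j\ge0\mid\lim_n\lambda_j(X_n)<\infty\},\qquad
 k(\mathbf X):=\min\{k\ge1\mid\lim_n\kappa_k(X_n)<\infty\},
\]
where $\min\varnothing:=\infty$. The pair $\tau(\mathbf X):=(j(\mathbf X),k(\mathbf X))$ is the \emph{type} of $\mathbf X$.
\end{definition}

Both $\lambda_j$ and $\kappa_k$ are nonincreasing in the index. Also $\lambda_k\le\kappa_k$, and $\lambda_j(X)<t$ implies $\kappa_{j+\lfloor t\rfloor}(X)\le t$. Hence either $\tau(\mathbf X)=(\infty,\infty)$ or $j(\mathbf X)\le k(\mathbf X)<\infty$.

\begin{proposition}\label{prop:dom}
If $\tau(\mathbf X)\le\tau(\mathbf W)$, then $\lim_m\lim_n\se(W_n,X_m)<\infty$.
\end{proposition}

\begin{proof}
Suppose first that $\tau(\mathbf W)=(\infty,\infty)$. Given a compact space $X$, take $L>\diam X$ and cover $X$ by nonempty sets $A_1,\dots,A_r$ of diameter at most $1$. For almost all $n$ we have $\kappa_r(W_n)>L$, so $W_n$ has more than $r$ distinct $L$-components. Relate every point of the $a$th component to every point of $A_{\min\{a,r\}}$. This correspondence has excess at most $1$.

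Now let $\tau(\mathbf W)=(j,k)$ be finite. Choose $t\ge1$ larger than the three finite numbers $\lim_m\kappa_k(X_m)$, $\lim_m\lambda_j(X_m)$ and $\lim_n\kappa_k(W_n)$. For almost all $m$, the space $X:=X_m$ satisfies $\kappa_k(X)<t$ and $\lambda_j(X)<t$. Fix such an $m$, and let $A_1,\dots,A_r$ be the $t$-components of $X$, so that $r\le k$. In a covering that witnesses $\lambda_j(X)<t$, each of the $t$-connected sets lies in one component. A component containing none of them is covered by at most $t$ sets of diameter at most $t$. Being $t$-connected, it has diameter at most $2t^2$. We may thus assume that $\diam A_a\le2t^2$ for $a>j$.

Choose $N\ge1$ and, in each $A_a$, a sequence $x_{a,0},\dots,x_{a,N}$ with steps of length at most $t$ such that every point of $A_a$ is within distance $1$ of some term. Put $L:=\max\{t,\diam X\}$.

For almost all $n$, the space $W_n$ has at most $k$ distinct $t$-components. If there are fewer than $k$, or if two of them are at distance at most $L$, then $\kappa_{k-1}(W_n)\le L$. If fewer than $j$ of them have diameter greater than $NL$, then $\lambda_{j-1}(W_n)\le\max\{NL,k\}$. By the minimality of $j$ and $k$, almost every $W_n$ therefore has exactly $k$ distinct $t$-components $W^1,\dots,W^k$, at mutual distances greater than $L$, and they can be numbered so that $\diam W^a>NL$ for $a\le j$.

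For $a\le\min\{j,r\}$, choose $w_a\in W^a$ at distance greater than $NL$ from some point of $W^a$, and put
\[
 g_a(w):=\min\bigl\{N,\lfloor d(w_a,w)/L\rfloor\bigr\}\qquad(w\in W^a).
\]
The values of $g_a$ at points within distance $L$ of each other differ by at most $1$. Since $W^a$ is $L$-connected, $g_a$ takes all the values $0,\dots,N$. Relate $w\in W^a$ to the points of $A_a$ within distance $1$ of $x_{a,g_a(w)}$. For $j<a\le r$, relate all of $W^a$ to all of $A_a$. For $a>r$, relate all of $W^a$ to $x_{1,0}$.

This defines a correspondence. Let $(w,x)$ and $(w',x')$ belong to it. If $d(w,w')>L$, then $d(x,x')\le d(w,w')$. Otherwise $w,w'$ lie in the same component, and $d(x,x')\le\max\{t+2,2t^2\}$. Hence $\se(W_n,X_m)\le2t^2+2$ for almost all $n$, and this bound does not depend on $m$.
\end{proof}

The next definition involves only the space to be embedded.

\begin{definition}
For points $w,x$ of an unbounded metric space $Z$, put
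\[
 \delta(w,x):=\limsup_{y\to\infty}\bigl(d(w,y)-d(x,y)\bigr),
\]
where $y\to\infty$ means that $y$ leaves every bounded set. A sequence $\mathbf x=(x_n)$ in $Z$ \emph{escapes} a sequence $\mathbf w=(w_n)$ if $\lim_m\lim_n\delta(w_n,x_m)=\infty$. Two sequences are \emph{independent} if each escapes the other.
\end{definition}

In the next two lemmas, $\Phi:Z\to\M$ is a rough embedding with additive error at most $C$, and the type of $\mathbf x$ means the type of $(\Phi(x_n))$.

\begin{lemma}\label{lem:escape}
If $\mathbf x$ escapes $\mathbf w$, then $\tau(\mathbf x)\not\le\tau(\mathbf w)$.
\end{lemma}

\begin{proof}
Let $w,x\in Z$. If $y$ is far enough from $w$, then $\sd(\Phi(w),\Phi(y))>\diam\Phi(w)$. Lemma~\ref{lem:excess} then gives
\[
 \sd(\Phi(w),\Phi(y))=\se(\Phi(w),\Phi(y))\le\se(\Phi(w),\Phi(x))+\sd(\Phi(x),\Phi(y)).
\]
Thus $\delta(w,x)\le\se(\Phi(w),\Phi(x))+2C$, and Proposition~\ref{prop:dom} applies.
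\end{proof}

Independent sequences $\mathbf x,\mathbf w$ consequently have finite, incomparable types. We write $\mathbf x\lhd\mathbf w$ if $j(\mathbf x)<j(\mathbf w)$, or equivalently if $k(\mathbf x)>k(\mathbf w)$. Exactly one of $\mathbf x\lhd\mathbf w$ and $\mathbf w\lhd\mathbf x$ holds.

\begin{lemma}\label{lem:cross}
Let $\mathbf r$ be a sequence in $Z$. For almost all $n$, let $x_n^0,\dots,x_n^n\in Z$ have steps of length at most $1$. Suppose that every sequence $(x_n^{s_n})_n$ with $0\le s_n\le n$ is independent of $\mathbf r$. Then $(x_n^0)_n\lhd\mathbf r$ if and only if $(x_n^n)_n\lhd\mathbf r$.
\end{lemma}

\begin{proof}
Suppose that the two sequences lie on different sides of $\mathbf r$, and put $(j,k):=\tau(\mathbf r)$. Then $j\ge1$ and $k\ge2$, so we can define $f:=\lambda_{j-1}\circ\Phi$ and $g:=\kappa_{k-1}\circ\Phi$. If a sequence $\mathbf x=(x_n^{s_n})_n$ satisfies $\mathbf x\lhd\mathbf r$, then $f$ has a finite limit and $g$ an infinite limit along it. If $\mathbf r\lhd\mathbf x$, the reverse holds. In both cases $|f-g|$ tends to infinity along $\mathbf x$.

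In particular, $f-g$ has opposite signs at $x_n^0$ and $x_n^n$ for almost all $n$. By Lemma~\ref{lem:lip}, it changes by at most $2(1+C)$ at each step. We can therefore choose $s_n$ so that $|f-g|\le2(1+C)$ at $x_n^{s_n}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orthant}]
Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$. For $s,t\ge0$, put
\[
 X(s,t):=\{ae_1\mid0\le a\le t\}\cup\{ae_2\mid0\le a\le t\}\cup\{se_3\}.
\]
The union of the two segments is connected, has diameter $t$, and is at distance $s$ from $se_3$. It contains the points $0,te_1,te_2$, which are at mutual distance $t$. Hence $\kappa_1(X(s,t))=s$ and $\mu_2(X(s,t))=t$. Moreover, $X(s,t)=X(L,L)\wedge(t,t,s)$ for $L\ge s,t$. Lemmas~\ref{lem:lip} and~\ref{lem:trunc} give $\sd(X(s,t),X(s',t'))=\max\{|s-s'|,|t-t'|\}$. This settles the case $n\le2$.

Suppose that $Z=[0,\infty)^3$ has a rough embedding. Letting $y$ tend to infinity along the $a$th axis shows that $\delta(w,x)$ is at least the $a$th coordinate of $x-w$. Thus $\mathbf x$ escapes $\mathbf w$ whenever some coordinate tends to infinity along $\mathbf x$ and vanishes along $\mathbf w$. The sequences $\mathbf e_a:=(ne_a)_n$ are therefore pairwise independent, and after permuting the coordinates we have $\mathbf e_1\lhd\mathbf e_2\lhd\mathbf e_3$.

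Put $x_n^s:=(n-s)e_1+se_3$. Along any sequence $(x_n^{s_n})_n$, the second coordinate vanishes and the first or the third tends to infinity. All these sequences are thus independent of $\mathbf e_2$, contradicting Lemma~\ref{lem:cross}. Orthants of higher dimension contain $Z$.
\end{proof}

\begin{corollary}
With the maximum metric, neither $\M\times[0,\infty)$ nor $\M\times\M$ has a rough embedding into $\M$.
\end{corollary}

\begin{proof}
Since $\M$ contains $[0,\infty)^2$, both spaces contain $[0,\infty)^3$.
\end{proof}

\section{Construction of the isometric realization I}

\begin{definition}\label{def:diagram}
A \emph{diagram} $P=(V,\preceq,E)$ consists of a countably infinite set $V$ of vertices, a reflexive and transitive relation $\preceq$ such that $\{u\mid u\preceq v\}$ is finite for every $v\in V$, and a set $E$ of edges $(u,v)$ with $u\ne v$ and $u\preceq v$.

A map $\tau=(j,k):V\to\N^2$ is \emph{reflecting} if $k$ has finite fibers and $\tau(u)\le\tau(v)$ implies $u\preceq v$. In that case, for $\preceq$-incomparable vertices $u,v$, we write $u\lhd v$ if $j(u)<j(v)$, or equivalently if $k(u)>k(v)$. A reflecting map is
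\begin{itemize}
\item a \emph{layout} if $\tau(u)\le\tau(v)$ for every edge $(u,v)$;
\item a \emph{weak layout} if, for every edge $(u,v)$ and every vertex $r$ incomparable with both $u$ and $v$, we have $u\lhd r$ exactly when $v\lhd r$.
\end{itemize}
\end{definition}

We shall construct a metric space $Z(P)$ for which a layout gives an isometric embedding and a rough embedding gives a weak layout. It is essential that $Z(P)$ is defined without reference to any layout.

Enumerate $V=\{v_1,v_2,\dots\}$. Fix a function $\nu$ from the positive integers to themselves that satisfies $\nu(n)\le n$ and takes every value infinitely often. For $m\ge1$, put
\[
 D_m:=\{u\in V\mid u\preceq v_{\nu(m)}\}.
\]
Every set $\{u\mid u\preceq v\}$ equals $D_m$ for infinitely many $m$.

\begin{definition}
For $n\ge1$, the \emph{block} $B_n$ is the following graph. Take a copy $v^{(n)}$ of each $v\in\{v_1,\dots,v_n\}$, and for each edge $(u,v)$ between these vertices, join $u^{(n)}$ to $v^{(n)}$ by a new path of length $n$. Let $\rho_n$ be the minimum of $n$ and the path distance of $B_n$.

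The point that is $s$ steps from $u^{(n)}$ on the path of $(u,v)$ has the \emph{label} $(u,v,s)$, where $0\le s\le n$. The point $v^{(n)}$ also has the label $(v,v,0)$. For $m\le n$ and $x\in B_n$ with label $(u,v,s)$, put
\begin{equation}\label{eq:beta}
 \beta_m(x):=\begin{cases}
 m,&u\notin D_m,\\
 \min\{m,\max\{1,s\}\},&u\in D_m,\ v\notin D_m,\\
 1,&v\in D_m.
 \end{cases}
\end{equation}
\end{definition}

The three cases are exclusive because $u\preceq v$, and different labels of one point give the same value. The function $\beta_m$ takes values in $[1,n]$ and changes by at most $1$ between neighbors. It is therefore $1$-Lipschitz for $\rho_n$.

\begin{definition}\label{def:ZP}
Let $Z(P)$ be the disjoint union of the \emph{layers}
\[
 B_1,\ \{y_1\},\ B_2,\ \{y_2\},\ \dots,
\]
taken in this order, where the $y_n$ are new points. Each $x\in B_n\cup\{y_n\}$ has \emph{stage} $\st(x):=n$. Put $h_0:=0$ and $h_n:=4h_{n-1}+2n\,\#B_n$, and define $h:=h_n$ on $B_n$ and $h(y_n):=2h_n$.

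On $B_n$, let $d:=\rho_n$. If $x$ lies in an earlier layer than $z$, put
\[
 d(x,z)=d(z,x):=h(z)-\beta(x,z).
\]
Here $\beta(x,z):=0$ unless $z=y_n$ for some $n$ and $\st(x)\ge\nu(n)$. In that case, $\beta(x,y_n):=\beta_{\nu(n)}(x)$ if $x$ lies in a block, and $\beta(x,y_n):=\nu(n)$ otherwise.
\end{definition}

\begin{lemma}\label{lem:metric}
The function $d$ is an integer-valued metric on $Z(P)$ with finite balls.
\end{lemma}

\begin{proof}
If $x$ lies in an earlier layer than $z$, then $0\le\beta(x,z)\le\st(x)\le h(x)/2$ and $h(z)\ge2h(x)$. Hence
\begin{equation}\label{eq:size}
 h(z)/2\le d(x,z)\le h(z).
\end{equation}
Consider three distinct points that do not lie in one layer. If two of them lie in the last of their layers, then this layer is a block $B_n$, and the three distances are $h_n$, $h_n$ and a number at most $n$. The triangle inequalities follow.

Otherwise, two of the points, $x$ and $x'$, lie in earlier layers than the third point $z$. Then $d(x,x')\le h(z)/2\le d(x,z)$, so it remains to check that
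\[
 |\beta(x,z)-\beta(x',z)|\le d(x,x').
\]
If $x,x'$ lie in one block, this is the Lipschitz property of $\beta_m$, or else both terms vanish. If $x'$ lies in a later layer than $x$, the left side is at most $\st(x')\le h(x')/2\le d(x,x')$. Finally, balls are finite by \eqref{eq:size}.
\end{proof}

\begin{proposition}\label{prop:necessary}
If $Z(P)$ has a rough embedding into $\M$, then $P$ has a weak layout.
\end{proposition}

\begin{proof}
For an edge $(u,v)$, say that a sequence is \emph{carried by} $(u,v)$ if its $n$th term lies on the path of $(u,v)$ in $B_n$ for all large $n$. Say also that $\mathbf v:=(v^{(n)})_n$ is carried by $(v,v)$.

Let $\mathbf x$ be carried by $(u,v)$ and $\mathbf w$ by $(u',v')$, where $u\not\preceq v'$. We claim that $\mathbf x$ escapes $\mathbf w$. Take $m$ such that $D_m=\{r\mid r\preceq v'\}$. For all large $l$ and $n$, formula \eqref{eq:beta} gives $\beta_m(x_l)=m$ and $\beta_m(w_n)=1$. Thus
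\[
 d(w_n,y_i)-d(x_l,y_i)=m-1
\]
for the infinitely many $i\ge l,n$ with $\nu(i)=m$, and so $\delta(w_n,x_l)\ge m-1$. Since $m$ can be taken arbitrarily large, the claim follows.

Define $\tau(v):=\tau(\mathbf v)$. By the claim and Lemma~\ref{lem:escape}, $\tau(u)\le\tau(v)$ implies $u\preceq v$. Every vertex has only finitely many predecessors, so $\tau$ is finite-to-one and omits the value $(\infty,\infty)$. As $j\le k$, the fibers of $k$ are finite. Hence $\tau$ is reflecting.

If $r$ is incomparable with both ends of an edge $(u,v)$, the claim shows that every sequence carried by $(u,v)$ is independent of $\mathbf r$. By Lemma~\ref{lem:cross}, $u\lhd r$ holds exactly when $v\lhd r$.
\end{proof}

We turn to the realization. The points $y_n$ will be represented by spaces built from graphs. Graphs are also used to obtain exact distances in \cite{F2}, by a different construction.

\begin{definition}
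Let $\Gamma$ be a finite graph. A finite metric space $X$ \emph{covers $\Gamma$ at scale} $t\ge0$ if there is a correspondence $R$ between $X$ and the vertex set of $\Gamma$ such that $a,a'$ are equal or adjacent whenever $(x,a),(x',a')\in R$ and $d(x,x')\le t$.

For positive integers $K,M,m$ with $M\ge2m$, let $Y(\Gamma,K,M,m)$ be the set of pairs $(a,i)$, where $a$ is a vertex and $1\le i\le K$. Two distinct pairs are at distance $M-m$ if their vertices are equal or adjacent, and at distance $M$ otherwise. This is a metric because $M\le2(M-m)$.
\end{definition}

\begin{lemma}\label{lem:test}
Let $Y=Y(\Gamma,K,M,m)$, and let $X$ be an integer-valued metric space with $\#X<K$ and $\diam X\le M-m$. Let $b$ be the least $t\in\{0,\dots,m-1\}$ such that $X$ does not cover $\Gamma$ at scale $t$, with $b:=m$ if there is no such $t$. Then $\sd(X,Y)=M-b$.
\end{lemma}

\begin{proof}
If $b=0$, then $\se(X,Y)\le M-b$ by Lemma~\ref{lem:excess}. If $b\ge1$, take a correspondence that witnesses covering at scale $b-1$, and replace each vertex by its $K$ copies. Points at distance at most $b-1$ are then related to points at distance at most $M-m$, and all other pairs in $X$ are at distance at least $b$. Again $\se(X,Y)\le M-b$.

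Conversely, take any correspondence between $X$ and $Y$. If $b<m$, its projection to $\Gamma$ does not witness covering at scale $b$. So two points at distance at most $b$ are related to points at distance $M$. If $b=m$, some point of $X$ is related to two distinct points of $Y$, because $\#X<K$. In both cases the excess is at least $M-b$. Thus $\se(X,Y)=M-b\ge\diam X$, and Lemma~\ref{lem:excess} completes the proof.
\end{proof}

Suppose now that $P$ has a layout $(j,k)$. Since the fibers of $k$ are finite, we can compose $k$ with a strictly increasing function that grows fast enough to obtain a layout $(j,p)$ satisfying
\begin{equation}\label{eq:lacunary}
 p(v)>p(w)\quad\Longrightarrow\quad p(v)\ge(p(w)+1)(j(w)+1).
\end{equation}

\begin{lemma}\label{lem:convex}
For every $m\ge1$, there are $r\ge1$ and integers $c_1\ge\dots\ge c_r\ge1$ such that, for all $v\in V$,
\begin{equation}\label{eq:convex}
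 v\notin D_m\quad\Longleftrightarrow\quad\sum_{j(v)<a\le r}c_a\le p(v).
\end{equation}
\end{lemma}

\begin{proof}
For $i\in\N$, put
\[
 F(i):=\max_{w\in D_m}\,(p(w)+1)\max\{j(w)+1-i,\,0\}.
\]
The set $D_m$ is finite and nonempty, so $F$ is convex, nonincreasing, positive at $0$, and eventually zero. The differences $c_a:=F(a-1)-F(a)$ are therefore nonincreasing and eventually zero, and $F(i)=\sum_{a>i}c_a$. Let $c_r$ be the last positive difference.

If $v\in D_m$, then $F(j(v))\ge p(v)+1$. If $v\notin D_m$ and $w\in D_m$, then $v\not\preceq w$, so $j(v)>j(w)$ or $p(v)>p(w)$. The term of $w$ in $F(j(v))$ vanishes in the first case and is at most $p(v)$ in the second, by \eqref{eq:lacunary}. Hence $F(j(v))\le p(v)$.
\end{proof}

\begin{definition}\label{def:spaces}
We define finite spaces $X_x$ for $x\in Z(P)$ by recursion on the stage $n$.

First, take $c_1,\dots,c_r$ from Lemma~\ref{lem:convex} with $m=n$. Choose $c_0\ge c_1$ larger than the cardinality of every space constructed at earlier stages. Let $\Gamma_n$ be the disjoint union of stars with $c_0,c_1,\dots,c_r$ leaves. Let $N=N_n$ be the largest number of vertices of any of $\Gamma_1,\dots,\Gamma_n$.

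Next, write $B_n=\{z_1,\dots,z_q\}$, and let $J$ and $Q$ be the maxima of $j$ and $p$ on $\{v_1,\dots,v_n\}$. For $x\in B_n$ with label $(u,v,s)$, define the parameters
\[
 \ell_a:=h_n\quad(1\le a\le N),\qquad
 \ell_{N+a}:=h_n-an+\rho_n(x,z_a)\quad(1\le a\le q),
\]
and, for $g\ge1$,
\[
 s_g:=\begin{cases}n,&g\le j(u),\\ s,&j(u)<g\le j(v),\\0,&g>j(v),\end{cases}
 \qquad
 s'_g:=\begin{cases}n,&g\le p(u),\\ s,&p(u)<g\le p(v),\\0,&g>p(v).\end{cases}
\]
This makes sense because $(j,p)$ is a layout, and different labels of $x$ give the same parameters. Let the vectors $e_a$, $f_{g,a}$, $f'_g$ below be distinct standard basis vectors of a space $\mathbb R^I$. With $i$ ranging over integers, let $X_x$ be the union of
\begin{itemize}
\item the \emph{legs} $\{ie_a\mid0\le i\le\ell_a\}$, for $1\le a\le N+q$;
\item the \emph{bushes} $\{s_gf_{g,0}+if_{g,a}\mid0\le i\le s_g,\ 1\le a\le N\}$, for $1\le g\le J$;
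\item the \emph{single points} $s'_gf'_g$, for $1\le g\le Q$.
\end{itemize}

Finally, choose $K_n$ larger than the cardinality of every space constructed so far, and put
\[
 X_{y_n}:=Y(\Gamma_{\nu(n)},K_n,2h_n,\nu(n)).
\]
\end{definition}

All these spaces are integer-valued, and $\diam X_x=h(x)$. Since $h_n\ge2nq$, we also have
\begin{equation}\label{eq:legs}
 h_n=\ell_1\ge\ell_2\ge\dots\ge\ell_{N+q}\ge h_n/2\ge n.
\end{equation}
The last $q$ legs record the distance functions $\rho_n(\cdot,z_a)$, as in \cite{IIT,F1}, in the form of a nonincreasing vector, as in \cite{B2}.

\begin{lemma}\label{lem:block}
For $x,x'\in B_n$, one has $\sd(X_x,X_{x'})=\rho_n(x,x')$.
\end{lemma}

\begin{proof}
Every parameter is a $1$-Lipschitz function on $(B_n,\rho_n)$. For $s_g$ and $s'_g$, this holds because they lie in $[0,n]$ and change by at most $1$ between neighbors. Each $X_x$ is obtained by truncating, at its own parameters, the set in which all parameters equal $h_n$. Lemma~\ref{lem:trunc} gives the upper bound.

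For the lower bound, fix $1\le a\le q$ and put $\ell:=\ell_{N+a}$. We claim that $\mu_{N+a}(X_x)=\ell$. By \eqref{eq:legs}, the origin and the tips of the first $N+a$ legs are $N+a+1$ points at mutual distances at least $\ell$. On the other hand, the part of each of the first $N+a-1$ legs at distance greater than $\ell$ from the origin has diameter at most $h_n-\ell\le\ell$. The rest of $X_x$ lies in $[0,\ell]^I$. This proves the claim. Lemma~\ref{lem:lip} now gives $\sd(X_x,X_{x'})\ge|\rho_n(x,z_a)-\rho_n(x',z_a)|$, and we take $z_a=x'$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $m\le n$, let $x\in B_n$ have label $(u,v,s)$, and let $t$ be an integer with $1\le t<n$. Put $w:=v$ if $t<s$, and $w:=u$ otherwise. Then $X_x$ covers $\Gamma_m$ at scale $t$ if and only if $w\notin D_m$.
\end{lemma}

\begin{proof}
A bush or single point with parameter at most $t$ lies within distance $t$ of the origin. One with parameter greater than $t$ is at distance greater than $t$ from the rest of $X_x$. The $t$-components of $X_x$ are therefore the component of the origin, $j(w)$ bushes, and $p(w)$ single points. Call the first $j(w)+1$ of these \emph{large}. Each large component contains $N$ points at mutual distances greater than $t$, namely the tips of the first $N$ legs or the tips of the bush.

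Let $c_0\ge\dots\ge c_r$ be the numbers of leaves of the stars of $\Gamma_m$, and put $c:=\sum_{j(w)<a\le r}c_a$. By \eqref{eq:convex}, we must show that $X_x$ covers $\Gamma_m$ at scale $t$ exactly when $c\le p(w)$.

Suppose that $X_x$ covers $\Gamma_m$ at scale $t$. Each $t$-component is related to vertices of a single star. The stars that are not related to any large component have at least $c$ leaves in total. Distinct leaves are nonadjacent, so they are related to distinct single points. Hence $c\le p(w)$.

Conversely, suppose that $c\le p(w)$. Assign distinct large components to the stars with $a\le j(w)$. In each of these components, relate $c_a<N$ of the tips to the $c_a$ leaves, one to each, and relate all other points to the center. For each of the $c$ leaves of the remaining stars, use a different single point, and relate it to that leaf and to the center of its star. Relate every unused component to one fixed vertex. This correspondence witnesses covering at scale $t$.
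\end{proof}

\begin{proposition}\label{prop:sufficient}
If $P$ has a layout, then $x\mapsto X_x$ is an isometric embedding of $Z(P)$ into $(\M,\sd)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:block}, we need only consider points $x,z$ such that $x$ lies in an earlier layer than $z$.

Let $z\in B_n$. The space $X_z$ contains $N_n>\#X_x$ points at mutual distance $h_n$. In any correspondence, two of them are related to the same point of $X_x$. Together with Lemma~\ref{lem:excess}, this gives $\sd(X_x,X_z)=h_n=d(x,z)$.

Now let $z=y_n$, and put $m:=\nu(n)$. Lemma~\ref{lem:test} applies to $X_x$ and $X_z$, since $\#X_x<K_n$ and $\diam X_x\le h_n\le2h_n-m$. It remains to identify the number $b$ of that lemma with $\beta(x,z)$.

If $\st(x)<m$, then $X_x$ has fewer points than $\Gamma_m$ has leaves. It does not cover $\Gamma_m$ at scale $0$, and so $b=0$.

If $\st(x)\ge m$, then $\#X_x\ge N_m$, so there is a map from $X_x$ onto the vertex set of $\Gamma_m$. This map witnesses covering at every scale below the least positive distance in $X_x$. If $x=y_l$, that distance is at least $2h_l-\nu(l)\ge l\ge m$, whence $b=m$. If $x$ lies in a block, then $X_x$ covers $\Gamma_m$ at scale $0$, and Lemma~\ref{lem:cover} together with \eqref{eq:beta} gives $b=\beta_m(x)$.

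In all cases $b=\beta(x,z)$, and therefore $\sd(X_x,X_z)=2h_n-\beta(x,z)=d(x,z)$.
\end{proof}

\section{Construction of the isometric realization II}

Let $\BB$ be the set of finite binary words. Write $o$ for the empty word and $|a|$ for the length of $a$. Fix a tree $T$ on $\N$. Every $a\in\BB$ has a unique expression
\[
 a=0^{s_1}1\,0^{s_2}1\cdots0^{s_r}1\,0^{s}\qquad(r,s,s_1,\dots,s_r\ge0).
\]
Let $\iota(a)$ be the largest $i\le r$ with $(s_1,\dots,s_i)\in T$. Then $\iota(a)\le|a|$. Call a sequence $a_0=o,a_1,a_2,\dots$ a \emph{good path} if $a_{n+1}\in\{a_n0,a_n1\}$ for all $n$ and $\iota(a_n)\to\infty$. By the definition of $\iota$, a good path exists if and only if $T$ has an infinite branch.

The diagram below forces a linear order on $\BB$ in which every word lies between its two children. Following the right child then gives a path, and the finiteness of the fibers of $k$ forces this path to be good.

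\begin{definition}\label{def:PT}
A \emph{rule} is a pair $(S,b)$ of one of the forms
\[
 (\{a\},b)\ \text{ with }a\ne b,\qquad(\{a,a0\},a1),\qquad(\{a,a1\},a0),
\]
where $a,b\in\BB$. The diagram $P_T$ has the following vertices, each with a \emph{level}:
\begin{itemize}
\item $(a,n)$, for $a\in\BB$ with $|a|\le n$, of level $2n$;
\item $(S,b,n)$, for each rule $(S,b)$ whose words have length at most $n$, of level $2n+1$;
\item $w_a$, for $a\in\BB\setminus\{o\}$, of level $2|a|$.
\end{itemize}
The vertices $w_a$ are \emph{markers}, and the others are \emph{ordinary}. The pairs $\{(S,b,n),(b,n)\}$ and $\{(S,b,n),(b,n+1)\}$ are \emph{exceptional}. Define $x\preceq y$ as follows.
\begin{enumerate}
\item[(a)] If $y$ is ordinary, then either $x=y$, or $\lev x<\lev y$ and $\{x,y\}$ is not exceptional.
\item[(b)] If $y=w_a$, then either $x$ is ordinary with $\lev x<2\iota(a)$, or $x=w_{a'}$ with $|a'|\le|a|$ and $\iota(a')\le\iota(a)$.
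\end{enumerate}
The edges are
\begin{gather*}
 (a,n)\to(S,b,n)\quad\text{and}\quad(S,b,n)\to(a,n+1)\qquad(a\in S),\\
 (o,n)\to(o,n+1),\qquad w_a\to(\{a\},o,|a|).
\end{gather*}
\end{definition}

\begin{lemma}\label{lem:PT}
The triple $P_T$ is a diagram. The following pairs are incomparable: distinct ordinary vertices of the same level, exceptional pairs, and the pairs $\{w_a,(o,n)\}$ with $\iota(a)\le n\le|a|$.
\end{lemma}

\begin{proof}
If $x\preceq y$, then $\lev x\le\lev y$, with equality only if $x=y$ or both are markers. Each level is finite, so every vertex has finitely many predecessors.

To prove transitivity, let $x\preceq y\preceq z$ with $x\ne y\ne z$. Suppose that $z$ is ordinary, so that $\lev x\le\lev y<\lev z$. If $\{x,z\}$ were exceptional, then $x$ would be ordinary and of level $\lev z-1$. This would give $\lev x=\lev y$ and hence $x=y$. Thus $x\preceq z$.

Suppose that $z=w_a$. If $y$ is a marker, then $x\preceq z$ is immediate from (b). If $y$ is ordinary, then $\lev x<2\iota(a)$. This suffices when $x$ is ordinary, and when $x=w_{a'}$ it gives $\iota(a')\le|a'|<\iota(a)\le|a|$.

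Every edge goes from a vertex to an ordinary vertex of higher level and is not exceptional, so it respects $\preceq$. The stated incomparabilities follow directly from (a) and (b).
\end{proof}

\begin{lemma}\label{lem:weak}
If $P_T$ has a weak layout, then $T$ has an infinite branch.
\end{lemma}

\begin{proof}
Let $(j,k)$ be a weak layout. Let $a\ne b$ be words of length at most $n$, and put $c:=(\{a\},b,n)$ and $c':=(\{b\},a,n)$. Then
\begin{align*}
 (a,n)\lhd(b,n)
 &\iff c\lhd(b,n)\iff c\lhd c'\\
 &\iff(a,n+1)\lhd c'\iff(a,n+1)\lhd(b,n+1).
\end{align*}
Indeed, in each step one vertex moves along an edge, and by Lemma~\ref{lem:PT} the other vertex is incomparable with both ends of that edge. We thus obtain a linear order on $\BB$ by writing $a\lhd b$ if $(a,n)\lhd(b,n)$ for some, and hence every, $n\ge|a|,|b|$.

For a rule $(S,b)$ and large $n$, all the vertices $(a,n)$ with $a\in S$ are joined to $(S,b,n)$. They therefore lie on the same side of $(b,n)$. It follows that neither $a0$ nor $a1$ is the middle one of the three words $a,a0,a1$. Hence every word lies between its two children, and we can choose
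\[
 o=a_0\lhd a_1\lhd a_2\lhd\cdots,\qquad a_{n+1}\in\{a_n0,a_n1\}.
\]

Let $n\ge1$ and $a:=a_n$. Starting from $(o,n)\lhd(a,n)$, move along the two edges that join $(a,n)$ and $w_a$ to $(\{a\},o,n)$. This gives $(o,n)\lhd w_a$. Next move along the edges $(o,l)\to(o,l+1)$ for $\iota(a)\le l<n$, whose ends are all incomparable with $w_a$. This gives $(o,\iota(a))\lhd w_a$, that is,
\[
 k(w_{a_n})<k\bigl((o,\iota(a_n))\bigr).
\]
The markers $w_{a_n}$ are distinct and $k$ has finite fibers, so $\iota(a_n)$ takes each value only finitely often. Thus $(a_n)$ is a good path.
\end{proof}

\begin{lemma}\label{lem:layout}
If $T$ has an infinite branch, then $P_T$ has a layout.
\end{lemma}

\begin{proof}
Let $(a_n)$ be a good path. We define an injection $\pi:\BB\to(0,1)$ by recursion, always choosing values not used before. Put $\pi(o):=1/2$. Place the child $a_{n+1}$ of $a_n$ in $(\pi(a_n),1)$ and the other child in $(0,1/2)$. If $a$ is not on the path, then $\pi(a)<1/2$, and we place its children in $(0,\pi(a))$ and $(\pi(a),1/2)$. Every word then lies between its children, and $\pi(a)>\pi(o)$ only if $a$ is on the path.

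For each rule $(S,b)$, the set $\pi(S)$ lies on one side of $\pi(b)$. Call the rule \emph{left} if $\pi(S)$ lies below $\pi(b)$, and \emph{right} otherwise. Choose a number $\xi=\xi(S,b)$ strictly between $\pi(S)$ and $\pi(b)$, with distinct numbers for distinct rules. Define $\sigma:V\to\mathbb R^2$ by
\begin{align*}
 \sigma(a,n)&:=\bigl(n+\pi(a),\ n+1-\pi(a)\bigr),\\
 \sigma(S,b,n)&:=\begin{cases}
 (n+\xi,\ n+2-\xi),&(S,b)\text{ is left},\\
 (n+1+\xi,\ n+1-\xi),&(S,b)\text{ is right},
 \end{cases}\\
 \sigma(w_a)&:=\begin{cases}
 (\iota(a),\ |a|+1),&\pi(a)<\pi(o),\\
 (|a|+1,\ \iota(a)),&\pi(a)>\pi(o).
 \end{cases}
\end{align*}

For a left rule and $a\in S$, we have $\pi(a)<\xi<\pi(b)$. Hence
\[
 \sigma(a,n)\le\sigma(S,b,n)\le\sigma(a,n+1),
\]
while $\sigma(S,b,n)$ has a smaller first coordinate and a larger second coordinate than both $\sigma(b,n)$ and $\sigma(b,n+1)$. For a right rule, the same holds with the coordinates exchanged. Also $\sigma(o,n)\le\sigma(o,n+1)$, and $\sigma(w_a)\le\sigma(\{a\},o,|a|)$ because $\iota(a)\le|a|$. Thus $\sigma$ is nondecreasing along every edge, and exceptional pairs have incomparable images.

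Suppose that $x\ne y$ and $\sigma(x)\le\sigma(y)$. We check that $x\preceq y$.
\begin{itemize}
\item Let $x,y$ be ordinary. The ordinary vertices of level $l$ are sent to distinct points with coordinate sum $l+1$. Hence $\lev x<\lev y$, and we have seen that $\{x,y\}$ is not exceptional.
\item Let $x=w_a$ and let $y$ be ordinary. One coordinate of $\sigma(y)$ is at least $|a|+1$, which forces $\lev y>2|a|$.
\item Let $x$ be ordinary of level $2n$ or $2n+1$, and let $y=w_a$. Both coordinates of $\sigma(x)$ exceed $n$. So $n<\iota(a)$ and $\lev x<2\iota(a)$.
\item Let $x=w_{a'}$ and $y=w_a$. Comparing the smaller coordinates gives $\iota(a')\le\iota(a)$, and comparing the larger ones gives $|a'|\le|a|$.
\end{itemize}

Finally, fix $L>0$. The first coordinate of $\sigma$ takes only finitely many values below $L$, since its values on markers are nonnegative integers. Only finitely many vertices have second coordinate below $L$. For the markers with $\pi(a)>\pi(o)$, this holds because $a$ is on the path and $\iota(a_n)\to\infty$; for the other vertices it is clear. Replacing each coordinate by its rank among the values of that coordinate therefore turns $\sigma$ into a layout $V\to\N^2$.
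\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The vertices and edges of $P_T$ do not depend on $T$. Fix one enumeration of the vertices and one function $\nu$, and put $(Z,d_T):=Z(P_T)$. The set $Z$ and the function $h$ are then independent of $T$. Each distance $d_T(x,z)$ is determined by finitely many instances of $\preceq$, and hence by whether finitely many sequences belong to $T$. Thus $T\mapsto d_T$ is continuous. By Lemma~\ref{lem:metric}, each $d_T$ is an integer-valued metric with finite balls.

Lemma~\ref{lem:layout} and Proposition~\ref{prop:sufficient} show that (i) implies (ii). Clearly (ii) implies (iii). Proposition~\ref{prop:necessary} and Lemma~\ref{lem:weak} show that (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\cE$ is the projection of the closed set
\[
 \{(d,(X_i)_{i\in\N})\in\DD\times\M^\N\mid\dGH(X_i,X_l)=d(i,l)\text{ for all }i,l\},
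\]
so it is analytic. So is its intersection with the Borel set of integer-valued metrics with finite balls. Identify $Z$ with $\N$. By Theorem~\ref{thm:tree}, the preimage of either set under the continuous map $T\mapsto d_T$ is the set of trees with an infinite branch. Both sets are therefore complete analytic by Proposition~\ref{prop:IF}.
\end{proof}

\begin{corollary}\label{cor:necessary}
Let $\mathcal C\subseteq\DD$ be a Borel or coanalytic set containing $\cE$. Then $\mathcal C$ contains an integer-valued metric with finite balls that has no rough embedding into $\M$.
\end{corollary}

\begin{proof}
The set $\{T\mid d_T\in\mathcal C\}$ is coanalytic and contains every tree with an infinite branch. By Proposition~\ref{prop:IF}, it must also contain a tree without one. Apply Theorem~\ref{thm:tree} to this tree.
\end{proof}

\begin{corollary}\label{cor:forbidden}
Let $\mathcal F\subseteq\DD$ be an analytic, for instance countable, family of spaces that do not embed isometrically into $\M$. Then there is an integer-valued metric space with finite balls that contains no isometric copy of a member of $\mathcal F$ and still has no rough embedding into $\M$.
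\end{corollary}

\begin{proof}
The metrics $d\in\DD$ for which there exist $d'\in\mathcal F$ and $f\in\N^\N$ with $d(f(i),f(l))=d'(i,l)$ for all $i,l$ form an analytic set disjoint from $\cE$. Apply Corollary~\ref{cor:necessary} to its complement.
\end{proof}

\end{document}
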